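\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\size}[1]{\lvert #1\rvert}
\newcommand{\sur}{\operatorname{sur}}
\newcommand{\ent}{\operatorname{ent}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Extremal Size of Secure Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set $S$ of vertices in a graph is secure if, for every $X\subseteq S$, at
least half of the closed neighborhood of $X$ lies in $S$. The security number is
the least size of a non-empty secure set. How large this number can be in a graph
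with $n$ vertices has been open since secure sets were introduced in 2007. The
worst known examples needed about $n/2$ vertices, which is the correct bound for
defensive alliances, while no upper bound of the form $cn$ with $c<1$ was known.
We show that the truth is bounded away from both $n/2$ and $n$. For all large $n$
we construct graphs in which every non-empty secure set has more than $5n/8$
vertices, and we prove that every graph with at least two vertices has one with at
most $199n/200$ vertices. For almost regular graphs of large degree, a class that
contains our examples, we improve the upper bound to $(7/9+o(1))n$. Finally, we
show that the security number of strong spectral expanders is $(1/2+o(1))n$.
\end{abstract}

\section{Introduction}

When is a group of vertices strong enough to withstand the rest of a graph? A
well-studied answer is given by \emph{defensive alliances}~\cite{KHH}, in which
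every member, counting itself, has at least as many neighbors inside the group as
outside. Similar majority conditions are used to model communities in
networks~\cite{Flake}. A basic fact about defensive alliances is that they never
have to be large: every graph with $n$ vertices contains a non-empty one of size
at most $\lceil n/2\rceil$~\cite{Fricke}, and complete graphs show that this is
tight.

An alliance may still be defeated if several of its members are attacked at once.
Brigham, Dutton and Hedetniemi~\cite{BDH} therefore introduced \emph{secure sets}.
These are the sets $S$ for which the majority condition holds in the closed
neighborhood of every subset of $S$. The least size of a non-empty secure set in
$G$ is the \emph{security number} $s(G)$. It has been determined for several
special families of graphs (see, e.g., \cite{KOY,JO}), and its computational
complexity is known. Ho~\cite{Ho} proved that recognizing secure sets is
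co-NP-complete, and Bliem and Woltran~\cite{BW} proved that deciding $s(G)\le k$ is
$\Sigma^P_2$-complete.

Much less is known about the values of $k$ for which this question is open in the
first place, that is, about the largest possible security number of a graph with
$n$ vertices. This problem goes back to the first papers on the
subject~\cite{BDH,DLB,Dutton}. Dutton, Lee and Brigham~\cite{DLB} found that the
bound $\lceil n/2\rceil$ does not carry over from alliances, but their examples,
certain Kneser graphs, exceed it by only one vertex. We are not aware of any worse
example. The general upper bounds that we know of, such as those in~\cite{Dutton},
are of the form $n-o(n)$ on sparse graphs. It thus remained possible that
withstanding simultaneous attacks is essentially free, and equally possible that
it may take almost the whole graph.

Our first main contribution rules out the former possibility. For every
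$\eps>0$ and all large $n$, we construct a graph with security number at least
$(37/59-\eps)n$. Note that $37/59>5/8$. The construction rests on the fact that a
defender is counted only once, however many of its neighbors are attacked. We
build a graph containing many large sets $U$ whose vertices have only five
neighbors outside of $U$. Once all of $U$ is involved in an attack, a further
vertex of $U$ can be attacked without bringing any new defender from $U$ into
play. The attackers can thus pick exactly those vertices whose five outer
neighbors are mostly hostile. In the spirit of the reductions in~\cite{BW}, we
first carry out this argument under the assumption that certain \emph{necessary}
vertices belong to the secure set, and then remove the assumption with a gadget.

Our second main contribution rules out the latter possibility: every graph with
$n\ge 2$ vertices has security number at most $199n/200$. If there are no isolated
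vertices, the secure set can even be chosen to be dominating, so the bound also
applies to the global secure sets studied in~\cite{Ho}. We start from a random
set and repair it. The difficulty is that there are exponentially many conditions,
and that each vertex added during the repair creates new ones.

Beside these general results, we obtain better bounds for graphs of large degree.
If a graph becomes nearly regular of large degree after deleting $o(n)$ vertices,
then its security number is at most $(7/9+o(1))n$. Our examples are of this kind,
so for this class the extremal ratio lies between $0.627$ and $0.778$. For regular
graphs whose non-trivial eigenvalues are small compared to the degree, we show that
the security number is $(1/2+o(1))n$. We do not determine the extremal ratio for
arbitrary graphs.

Some of our tools have been used before in other settings. The main part of our
construction is a random covering in the style of Amit and Linial~\cite{AL}, and
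the gadget resembles the set-incidence graphs that serve as counterexamples for
partition problems~\cite{KO}. Repairing a random partition is a common strategy
when the conditions concern single vertices; see Ma and Wu~\cite{MW} for a recent
example. We count the possible repairs by comparison with a random process, as
Moser and Tardos~\cite{MT} do for witness trees. Lemma~\ref{lem:containers} is a
simple instance of the container method of Kleitman and Winston~\cite{KW} and
Sapozhenko~\cite{Sap}.

The remainder of the paper has four parts. Section~\ref{sec:background} fixes
notation and states the known results that we use. Section~\ref{sec:lower}
contains the construction, and Section~\ref{sec:upper} contains the upper bounds.
We close with open problems in Section~\ref{sec:conclusion}.

\section{Background}
\label{sec:background}

We consider finite simple graphs. For a vertex $v$ of a graph $G$, we write
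$N(v)$ for its set of neighbors and put $N[v]=N(v)\cup\{v\}$. For
$X\subseteq V(G)$, the sets $N(X)$ and $N[X]$ are the corresponding unions, and
$G[X]$ is the subgraph induced by $X$. A set $S$ is \emph{dominating} if
$N[S]=V(G)$.

\begin{definition}
Let $G$ be a graph and $X\subseteq S\subseteq V(G)$. The \emph{defenders} of $X$
are the elements of $N[X]\cap S$, and its \emph{attackers} are the elements of
$N[X]\setminus S$. We call $X$ a \emph{witness} for $S$ if it has more attackers
than defenders, and we call $S$ \emph{secure} if it has no witness. By $s(G)$ we
denote the least size of a non-empty secure set, and by $\gamma_s(G)$ the least
size of a secure dominating set.
\end{definition}

The set $V(G)$ is always secure, and $s(G)\le\gamma_s(G)$. Enlarging a secure set
can make it insecure. For example, one leaf of the star with four leaves forms a
secure set, but after adding the center, the center is a witness.

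For sets $T$ and $W$ of vertices, we define the \emph{surplus} of $T$ in $W$ as
\[\sur_T(W)=\size{W\cap T}-\size{W\setminus T}.\]
This quantity is additive over disjoint sets $W$. If $T=V(G)\setminus S$, then $S$
is secure if and only if $\sur_T(N[X])\le 0$ for all $X\subseteq S$. We will often
use the following consequence of the condition for single vertices.

\begin{observation}
\label{obs:single}
If $S$ is secure, $v\in S$ and $R\subseteq N(v)$, then
$\size{R\cap S}\ge\size{R}-\frac12\size{N[v]}$.
\end{observation}

\begin{proof}
All elements of $R\setminus S$ attack $\{v\}$, and at most half of the elements of
$N[v]$ do so.
\end{proof}

We also need some standard inequalities~\cite{AS,McD}. By \emph{Hoeffding's
inequality}, a sum of $M$ independent random variables with values $\pm1$ exceeds
its mean by at least $t$ with probability at most $\exp(-t^2/(2M))$, and the same
bound holds for the lower tail. Next, let $f$ be a function of several independent,
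uniformly random bijections whose domains have $M$ elements in total. Suppose that
swapping two values of one bijection changes $f$ by at most $\kappa$. Revealing
the values one at a time gives a martingale whose differences are bounded by
$\kappa$, so \emph{Azuma's inequality} yields
\begin{equation}
\label{eq:azuma}
\Pr[f\le \E f-t]\le\exp\bigl(-t^2/(2\kappa^2M)\bigr).
\end{equation}
For $0<\eta\le 1/2$, a set with $n$ elements has at most $e^{\ent(\eta)n}$ subsets
of size at most $\eta n$, where $\ent(\eta)=-\eta\ln\eta-(1-\eta)\ln(1-\eta)$ tends
to $0$ with $\eta$.

Finally, let $G$ be a $d$-regular graph with $n$ vertices and adjacency eigenvalues
$d=\lambda_1\ge\dots\ge\lambda_n$, and put $\lambda(G)=\max_{i\ge2}\size{\lambda_i}$.
Let $e(Y,Z)$ be the number of adjacent pairs in $Y\times Z$. The \emph{expander
mixing lemma} states that all $Y,Z\subseteq V(G)$ satisfy
\begin{equation}
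\label{eq:mixing}
\Bigl\lvert e(Y,Z)-\frac{d}{n}\size{Y}\size{Z}\Bigr\rvert
\le\lambda(G)\sqrt{\size{Y}\size{Z}}.
\end{equation}

\section{Lower Bound on the Security Number}
\label{sec:lower}

The goal of this section is the following theorem.

\begin{theorem}
\label{thm:lower}
Let $\eps>0$ and $d_0$ be given. For every sufficiently large $n$, there is a
connected graph $G$ with $n$ vertices such that
\[s(G)\ge\Bigl(\frac{37}{59}-\eps\Bigr)n.\]
Moreover, $G$ can be turned into a regular graph of degree at least $d_0$ by
deleting at most $\eps n$ vertices.
\end{theorem}

Throughout the section, we fix an integer $r\ge\max\{10,7/\eps\}$ and put
$\delta=1/r$. We first define the regular part of $G$ and analyze secure sets that
contain certain necessary vertices. Afterwards we add a gadget that forces enough
of these vertices into every non-empty secure set.

\subsection{Secure Sets With Necessary Vertices}

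The regular part of $G$ consists of cliques of size six, arranged along the lines
of a grid of high dimension. Fixing one coordinate of the grid gives a set of
vertices, each of which has only five neighbors outside of the set. We position
the cliques at random. Since every vertex lies in many of them, no set of vertices
will be able to adapt to the cliques in all directions at once.

\begin{definition}
\label{def:core}
Let $D\ge 800r^2$ and $m\ge r$ be integers. We put $C=\{1,\dots,6\}^D$,
$c=\size{C}$ and $N=cm$. For each word $u\in C$, we introduce a set $V_u$ of $m$
new vertices, called a \emph{class}. A \emph{line in direction $i$} is a set of six
words that differ only in the $i$-th coordinate. For each line $L$ and each
$u\in L$, let $\pi_{L,u}\colon\{1,\dots,m\}\to V_u$ be a bijection. If $L$ has
direction $i$, then the $m$ sets
\[\{\pi_{L,u}(j)\mid u\in L\},\qquad 1\le j\le m,\]
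are called \emph{blocks in direction $i$}. The \emph{core} $H$ is the graph with
vertex set $\bigcup_{u\in C}V_u$ in which two vertices are adjacent if they lie in
a common block.
\end{definition}

There are $Dc/6$ lines, and every word lies on $D$ of them. Every vertex lies in
exactly one block of each direction. Two different lines share at most one word,
so $H$ is $5D$-regular.

Suppose that a block has $j$ vertices in a set $S$. Each of these $j$ vertices sees
$6-j$ attackers and $j-1$ defenders among the other five vertices of the block. We
therefore define
\[\varphi(j)=j\cdot\max\{0,7-2j\}
\qquad\text{and}\qquad
\Phi(S)=\sum_{\text{blocks }Q}\varphi(\size{Q\cap S}).\]
The values of $\varphi$ at $0,\dots,6$ are $0,5,6,3,0,0,0$, so consecutive values
differ by at most $5$. For $x\in[0,1]^6$, let $g(x)$ be the expectation of
$\varphi(j)$, where $j$ is the number of successes in six independent trials with
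success probabilities $x_1,\dots,x_6$.

\begin{lemma}
\label{lem:numerical}
Every $x\in[0,1]^6$ satisfies
\[g(x)\ge\frac{45}{16}-\frac{27}{32}\sum_{a=1}^6(2x_a-1)
-7\sum_{a=1}^6\max\Bigl\{0,\frac12-x_a\Bigr\}.\]
\end{lemma}

\begin{proof}
On $[1/2,1]^6$ the last sum vanishes and both sides are affine in each coordinate.
There it suffices to check the points where $t$ coordinates equal $1$ and the
others equal $1/2$. At such a point the right-hand side is $(90-27t)/32$, and we
have the following values.
\[\begin{array}{c|ccccc}
t&0&1&2&3&\ge4\\ \hline
32\,g(x)&90&65&36&12&0\\
90-27t&90&63&36&9&<0
\end{array}\]
For a general point $x$, put $x'_a=\max\{x_a,1/2\}$ and $\Delta=\sum_a(x'_a-x_a)$.
The partial derivatives of $g$ have absolute value at most $5$, so
$g(x)\ge g(x')-5\Delta$. We apply the inequality to $x'$ and use
$\sum_a(2x'_a-1)=\sum_a(2x_a-1)+2\Delta$. The claim follows since $5+27/16\le7$.
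\end{proof}

For a set $S$, we write $x_u=\size{S\cap V_u}/m$ for its density in the class $V_u$,
and $x_L=(x_u)_{u\in L}$ for its six densities along a line $L$.

\begin{lemma}
\label{lem:random}
The bijections in Definition~\ref{def:core} can be chosen such that every
$S\subseteq V(H)$ satisfies
\[\Phi(S)\ge m\sum_{\text{lines }L}g(x_L)-\frac{\delta DN}{2}.\]
\end{lemma}

\begin{proof}
Choose the bijections independently and uniformly at random, and fix $S$. The six
vertices of any given block are independent and uniformly distributed in their
classes, so $\E\,\Phi(S)=m\sum_Lg(x_L)$. The domains of the bijections have $DN$
elements in total. Swapping two values of a bijection replaces one vertex in each
of two blocks, and hence changes $\Phi(S)$ by at most $10$. By~\eqref{eq:azuma},
the inequality fails for $S$ with probability at most
$\exp(-\delta^2DN/800)\le e^{-N}$. There are only $2^N$ sets $S$.
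\end{proof}

From now on, we assume that the core has been chosen in this way. Let $G$ be any
graph that contains $H$ as an induced subgraph. A \emph{hub for $u\in C$} is a
vertex $h\notin V(H)$ such that $N(h)\cap V(H)=V_u$ and
$\size{N(h)\setminus V(H)}\le\delta m$. Hubs are our necessary vertices. A hub in a
secure set has two effects: it forces about half of its class into the set, and it
allows the attackers to involve the entire class in an attack.

\begin{lemma}
\label{lem:necessary}
Let $G$ contain $H$ as an induced subgraph and have at most $\delta N$ further
vertices. Let $S$ be a secure set of $G$ that contains a hub for all but at most
$\delta c$ words $u\in C$. Then $\size{S\cap V(H)}\ge(37/59-6\delta)N$.
\end{lemma}

\begin{proof}
We call a word \emph{covered} if $S$ contains a hub for it. Put $T=V(G)\setminus S$
and $\beta=\frac1c\sum_{u\in C}(2x_u-1)$, so that
$\size{S\cap V(H)}=(1+\beta)N/2$. We estimate $\Phi(S)$ from both sides.

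\medskip\noindent
\emph{Lower estimate.}
If $u$ is covered, then Observation~\ref{obs:single}, applied to a hub for $u$ and
to $R=V_u$, gives
\[x_um\ge m-\tfrac12(1+m+\delta m)\ge\bigl(\tfrac12-\delta\bigr)m.\]
Each of the at most $\delta c$ uncovered words contributes at most $1/2$ to the
sum $\sum_u\max\{0,1/2-x_u\}$. Hence this sum is at most $3\delta c/2$. Using
Lemmas~\ref{lem:numerical} and~\ref{lem:random}, we obtain
\begin{equation}
\label{eq:low}
\begin{split}
\Phi(S)&\ge m\Bigl(\frac{Dc}{6}\cdot\frac{45}{16}-\frac{27}{32}Dc\beta
-7D\cdot\frac{3\delta c}{2}\Bigr)-\frac{\delta DN}{2}\\
&=DN\Bigl(\frac{15}{32}-\frac{27}{32}\beta-11\delta\Bigr).
\end{split}
\end{equation}

\medskip\noindent
\emph{Upper estimate.}
Fix a direction $i$ and a value $a\in\{1,\dots,6\}$. Let $C_{i,a}$ be the set of
words whose $i$-th coordinate is $a$, and let $U$ be the union of their classes.
Every block in direction $i$ has exactly one vertex in $U$. Every other block is
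either contained in $U$ or disjoint from it. We define $\Phi_{i,a}$ as the sum of
$\max\{0,7-2\size{Q\cap S}\}$ over all blocks $Q$ in direction $i$ whose vertex in
$U$ belongs to $S$. Note that $\sum_{i,a}\Phi_{i,a}=\Phi(S)$.

Let $X\subseteq S$ consist of one hub for each covered word in $C_{i,a}$, together
with all vertices of $S\cap U$ whose block in direction $i$ has at most three
vertices in $S$. We split $N[X]$ into three parts and bound the surplus of $T$ in
each of them.
\begin{itemize}
\item The part outside of the core has at most $\delta N$ vertices, so its surplus
is at least $-\delta N$.
\item The part in $V(H)\setminus U$ consists, for each $v\in X\cap U$, of the other
five vertices of the block of $v$ in direction $i$. These blocks are pairwise
disjoint, so the surplus of this part is exactly $\Phi_{i,a}$.
\item The part in $U$ contains the whole class of every covered word
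$u\in C_{i,a}$, and this class has surplus $-(2x_u-1)m$. The class of an uncovered
word $u$ contributes at least $-m$, which is at least $-(2x_u-1)m-2m$.
\end{itemize}
Since $S$ is secure, the total is not positive. If $y_{i,a}$ denotes the number of
uncovered words in $C_{i,a}$, this means that
\[\Phi_{i,a}\le m\sum_{u\in C_{i,a}}(2x_u-1)+2my_{i,a}+\delta N.\]
For each $i$, the six sets $C_{i,a}$ partition $C$. Summing over all $i$ and $a$
thus gives
\begin{equation}
\label{eq:up}
\Phi(S)\le D(\beta N+2\delta N+6\delta N)=DN(\beta+8\delta).
\end{equation}

\medskip
From \eqref{eq:low} and~\eqref{eq:up} we get
$\frac{59}{32}\beta\ge\frac{15}{32}-19\delta$, so $\beta\ge15/59-11\delta$. We
conclude that $(1+\beta)/2\ge37/59-6\delta$.
\end{proof}

\subsection{Secure Sets Without Necessary Vertices}

We now have to force almost all words to be covered. Bliem and Woltran~\cite{BW}
eliminate necessary vertices with the help of forbidden vertices, and they forbid a
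vertex by giving it so many neighbors that defending it would exceed the size
bound. This does not work here, because we must exclude secure sets that contain
more than half of all vertices.

Instead, we use two new kinds of vertices. Every non-empty secure set will contain
a \emph{guard}, and every guard forces a constant fraction of the \emph{sensors}
into the set. The sensors are attached to the hubs in all possible ways. If many
words are uncovered, we will find a group of sensors that share their defenders but
have different attackers.

\begin{definition}
\label{def:graph}
Put $k=3r$ and $\ell=5D+4$, where we choose $D\ge\max\{800r^2,d_0\}$ so large that
\begin{equation}
\label{eq:c}
c=6^D>8k(2k+2rk\ell).
\end{equation}
Given integers $b\ge1$ and $0\le p<(rk+1)c^k$, let $m=rkb\,c^{k-1}$, and let $H$ be
a core as in Lemma~\ref{lem:random}. We split $V(H)$ arbitrarily into $2rk$ parts
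of equal size. The graph $G$ arises from $H$ by adding the following vertices and
no other edges than the ones listed.
\begin{itemize}
\item For each $u\in C$, we add two vertices $h_u$ and $h'_u$ that are adjacent to
all of $V_u$.
\item For each tuple $(u_1,\dots,u_k)\in C^k$, we add $b$ \emph{sensors}, each
adjacent to $h_{u_j}$ and $h'_{u_j}$ for all $1\le j\le k$. The set of all sensors
is denoted by $B$.
\item We add $p$ \emph{padding vertices}.
\item For each part of $V(H)$, we add $\ell$ \emph{guards}, each adjacent to all
vertices of that part, to all sensors and to all padding vertices. The set of all
guards is denoted by $K$.
\end{itemize}
\end{definition}

We have $\size{K}=2rk\ell$ and $\size{B}=bc^k=N/(rk)$, and each part of $V(H)$ has
$\size{B}/2$ vertices. The vertices $h_u$ and $h'_u$ are adjacent to at most
$kc^{k-1}b=\delta m$ sensors, so they are hubs for $u$. Note that $k$, $\ell$, $c$
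and the upper bound on $p$ do not depend on $b$.

\begin{lemma}
\label{lem:gadget}
If $b$ is sufficiently large, then every non-empty secure set $S$ of $G$ contains
$h_u$ or $h'_u$ for all but at most $\delta c$ words $u\in C$.
\end{lemma}

\begin{proof}
We first show that $S$ contains a guard. If $v$ is a vertex of the core, then $N[v]$
consists of $\ell$ guards and $5D+3<\ell$ other vertices. If $v$ is a sensor or a
padding vertex, then $N[v]$ consists of $\size{K}$ guards and at most
$2k+1<\size{K}$ other vertices. In each of these cases, $v\in S$ implies that $S$
contains a guard by Observation~\ref{obs:single}. If $S$ contains some $h_u$ or
$h'_u$, then by the same observation it contains a neighbor of that vertex. This
neighbor is a sensor or a vertex of the core, so again $S$ contains a guard.

The closed neighborhood of a guard has $1+\frac32\size{B}+p$ vertices. Applying
Observation~\ref{obs:single} with $R=B$, we get
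\[\size{S\cap B}\ge\frac{\size{B}}4-\frac{1+p}2\ge\frac{\size{B}}5\]
if $b$ is large. We call a tuple in $C^k$ \emph{active} if at least one of its
sensors is in $S$. Then at least $c^k/5$ tuples are active.

Call a word $u$ \emph{exposed} if neither $h_u$ nor $h'_u$ is in $S$, and suppose
that more than $\delta c$ words are exposed. At most
$(1-\delta)^kc^k\le e^{-3}c^k<c^k/20$ tuples have no exposed entry. Hence more than
$c^k/8$ active tuples have an exposed entry. In each of them we mark one position
that holds an exposed entry. There are $kc^{k-1}$ ways to choose a position and the
entries at all other positions. We therefore find $q>c/(8k)$ active tuples that
have the same marked position and agree everywhere else.

Let $X$ contain, for each of these tuples, one of its sensors that lies in $S$. The
marked entries are $q$ different exposed words, so $X$ has at least $2q$ attackers.
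A defender of $X$ is an element of $X$, a guard, or one of the at most $2(k-1)$ hubs
of the common entries. So $X$ has at most $q+\size{K}+2k$ defenders.
By~\eqref{eq:c} we have $q>\size{K}+2k$, and thus $X$ is a witness. This is
impossible since $S$ is secure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The graph $G$ from Definition~\ref{def:graph} is connected and has
\[n=(rk+1)c^kb+2c+\size{K}+p\]
vertices. Every sufficiently large $n$ can be written in this form, and $b$ tends
to infinity with $n$. The number of vertices outside of the core is
$\delta N/k+2c+\size{K}+p$, which is at most $\delta N$ if $b$ is large. Deleting
these vertices leaves the $5D$-regular graph $H$. By Lemmas~\ref{lem:gadget}
and~\ref{lem:necessary}, every non-empty secure set has at least
\[\Bigl(\frac{37}{59}-6\delta\Bigr)N
\ge\Bigl(\frac{37}{59}-6\delta\Bigr)(1-\delta)n
\ge\Bigl(\frac{37}{59}-7\delta\Bigr)n\]
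elements, and $7\delta\le\eps$.
\end{proof}

\section{Upper Bounds on the Security Number}
\label{sec:upper}

All upper bounds in this section follow the same plan. We choose a random set
$T_0$ of vertices that we would like to leave out of the secure set, and we show
that only a small portion of $T_0$ has to be put back. We treat arbitrary graphs
first, then almost regular graphs, and finally expanders.

\subsection{Arbitrary Graphs}

Our aim in this subsection is the following theorem.

\begin{theorem}
\label{thm:upper}
Every graph $G$ with $n$ vertices and no isolated vertex satisfies
$\gamma_s(G)\le 199n/200$.
\end{theorem}

Let $V=V(G)$ and $T_0\subseteq V$. We \emph{repair} $T_0$ as follows. First, we
obtain $T_1$ from $T_0$ by removing all vertices $v$ with $N[v]\subseteq T_0$. Then
$V\setminus T_1$ is dominating. For $i=1,2,\dots$, as long as $V\setminus T_i$ is
not secure, we choose an inclusion-minimal witness $X_i$ for $V\setminus T_i$. We
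let $A_i=N[X_i]\cap T_i$ be its set of attackers and put $T_{i+1}=T_i\setminus A_i$.
The sets $A_i$ are non-empty and pairwise disjoint, so the procedure stops. The
complement of the last set $T_i$ is secure and dominating.

The idea behind the analysis is that a vertex can always deal with one attacker on
its own. A connected piece of a minimal witness must therefore have at least two
attackers that it shares with no other piece. There are $n$ places where such a
piece can start, but for a sparse random set $T_0$ the presence of two attackers is
much less likely than the presence of one. The next definition records what we need
to know about a repair.

\begin{definition}
A \emph{certificate} is a triple $(R,X,A)$ of subsets of $V$ with the following
properties:
\begin{enumerate}
\item[(C1)] $R\subseteq X$, and every component of $G[X]$ contains an element
of $R$.
\item[(C2)] $A\subseteq N[X]\setminus R$.
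\item[(C3)] $\size{N[X]}\le2\size{A}$ and $\size{X}+\size{R}\le\size{A}$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:certificate}
For every repair, there is a certificate $(R,X,A)$ with $A=\bigcup_iA_i$.
\end{lemma}

\begin{proof}
Let $X=\bigcup_iX_i$. For each component of $G[X]$, take the least $i$ such that
$X_i$ meets the component, and put one vertex of this intersection into $R$. Then
(C1) holds.

Clearly $A\subseteq N[X]$. Suppose that some $v\in R$, chosen from $X_i$, lies in
$A_j$. Since $v\notin T_i$ and $v\in T_j$, we have $j<i$. But $v$ has a neighbor in
$X_j$, so $X_j$ meets the component of $v$. This contradicts the choice of $i$ and
proves (C2).

As $X_i$ is a witness, we have $\size{N[X_i]}<2\size{A_i}$. Summing over $i$ gives
the first inequality of (C3). For the second one, let $Y$ be the vertex set of a
component of $G[X_i]$. No element of $Y$ lies in $N[X_i\setminus Y]$, so
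$X_i\setminus Y$ has at least $\size{Y}$ fewer defenders than $X_i$. By minimality,
$X_i\setminus Y$ is not a witness. It thus has at least $\size{Y}+1$ fewer attackers
than $X_i$. In other words, at least $\size{Y}+1$ elements of $A_i$ have a neighbor
in $Y$ and in no other component of $G[X_i]$. If $G[X_i]$ has $r_i$ components, it
follows that $\size{X_i}+r_i\le\size{A_i}$. Finally,
$\size{X}\le\sum_i\size{X_i}$ and $\size{R}\le\sum_ir_i$, because every component of
$G[X]$ contains a component of some $G[X_i]$.
\end{proof}

We next bound the number of certificates in a weighted sense. The bound does not
depend on the degrees of $G$.

\begin{lemma}
\label{lem:count}
The sum of $(8/507)^{\size{A}}$ over all certificates $(R,X,A)$ is at most
$e^{n/468}$.
\end{lemma}

\begin{proof}
Fix $R$ and consider the following experiment. Each vertex outside of $R$ is
\emph{selected} with probability $1/13$ and \emph{marked} with probability $2/3$,
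all choices being independent. In the subgraph induced by $R$ and the selected
vertices, let $X^*$ be the union of the components that meet $R$. Let $A^*$ be the
set of marked vertices in $N[X^*]\setminus R$.

Let $(R,X,A)$ be a certificate and $w=\size{N[X]}$. By (C1) and (C2), we have
$(X^*,A^*)=(X,A)$ if and only if, among the vertices of $N[X]\setminus R$, exactly
those in $X\setminus R$ are selected and exactly those in $A$ are marked. The
probability of this event is
\begin{align*}
P(R,X,A)&=\Bigl(\frac1{13}\Bigr)^{\size{X}-\size{R}}
\Bigl(\frac{12}{13}\Bigr)^{w-\size{X}}
\Bigl(\frac23\Bigr)^{\size{A}}
\Bigl(\frac13\Bigr)^{w-\size{R}-\size{A}}\\
&=\Bigl(\frac1{12}\Bigr)^{\size{X}-\size{R}}
\Bigl(\frac8{13}\Bigr)^{\size{A}}
\Bigl(\frac4{13}\Bigr)^{w-\size{R}-\size{A}}.
\end{align*}
Since $\frac1{468}=\frac4{13}\cdot\frac1{12^2}$, property (C3) yields
\[468^{-\size{R}}\,P(R,X,A)
=\Bigl(\frac1{12}\Bigr)^{\size{X}+\size{R}}
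\Bigl(\frac8{13}\Bigr)^{\size{A}}
\Bigl(\frac4{13}\Bigr)^{w-\size{A}}
\ge\Bigl(\frac8{507}\Bigr)^{\size{A}}.\]
For fixed $R$, different certificates correspond to disjoint events, so their
probabilities add up to at most $1$. The sum in the statement is therefore at most
\[\sum_{R\subseteq V}468^{-\size{R}}=\Bigl(1+\frac1{468}\Bigr)^n\le e^{n/468}.
\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put each vertex into $T_0$ independently with probability $1/100$, and repair $T_0$
using any fixed rule for choosing the witnesses. Let $t=\sum_i\size{A_i}$ and
$\theta=800/507$. By Lemma~\ref{lem:certificate}, there is always a certificate
$(R,X,A)$ with $A\subseteq T_0$ and $\size{A}=t$. Hence Lemma~\ref{lem:count} gives
\[\E\,\theta^{t}\le\sum_{(R,X,A)}\theta^{\size{A}}\Pr[A\subseteq T_0]
=\sum_{(R,X,A)}\Bigl(\frac8{507}\Bigr)^{\size{A}}\le e^{n/468}.\]
By Jensen's inequality, $\E\,t\le n/(468\ln\theta)<0.0047n$. As $G$ has no isolated
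vertex, the expected size of $T_0\setminus T_1$ is at most $n/100^2$. The set that
remains after the repair thus has expected size at least
\[(0.01-0.0001-0.0047)\,n>n/200.\]
Its complement is always a secure dominating set.
\end{proof}

An isolated vertex forms a secure set. Together with Theorem~\ref{thm:lower}, we
therefore obtain our main result.

\begin{corollary}
For every sufficiently large $n$, the maximum security number of a graph with $n$
vertices is greater than $5n/8$ and at most $199n/200$. The upper bound holds for
all $n\ge2$.
\end{corollary}

\subsection{Almost Regular Graphs}

We can do much better on graphs like the ones from Theorem~\ref{thm:lower}.

\begin{theorem}
\label{thm:regular}
For every $\eps>0$ there are $\eta>0$ and $d_0$ with the following property. Let $G$
be a graph with $n$ vertices, and let $K$ be a set of at most $\eta n$ vertices such
that all degrees of $G-K$ lie between $d$ and $(1+\eta)d$ for some $d\ge d_0$. Then
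$\gamma_s(G)\le(7/9+\eps)n$.
\end{theorem}

Here we can afford to carry out the repair in a single step.

\begin{lemma}
\label{lem:onestep}
Let $T_0\subseteq V(G)$, and suppose that every $X\subseteq V(G)$ with
$\sur_{T_0}(N[X])\ge0$ satisfies $\size{N[X]}\le w$. Then
$\gamma_s(G)\le\size{V(G)}-\size{T_0}+w$.
\end{lemma}

\begin{proof}
Choose $X\subseteq V(G)$ such that the surplus of $T_0$ in $W=N[X]$ is maximal.
Since $X=\emptyset$ is allowed, this surplus is nonnegative, and so $\size{W}\le w$.
Put $T=T_0\setminus W$. For every $X'\subseteq V(G)$, we have
\[\sur_T(N[X'])\le\sur_{T_0}(N[X']\setminus W)
=\sur_{T_0}(N[X\cup X'])-\sur_{T_0}(W)\le0.\]
Hence $V(G)\setminus T$ is secure. Taking $X'=\{v\}$ shows that it meets $N[v]$ for
every vertex $v$, so it is also dominating.
\end{proof}

The number of sets $X$ is too large for a direct union bound. The next lemma groups
them into few families, in each of which the number of sets is controlled by the
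size of a common part of their neighborhoods.

\begin{lemma}
\label{lem:containers}
Let $0<\eta\le1/3$ and $d\ge\eta^{-2}$. Let $H$ be a graph with at most $n$ vertices
whose degrees lie between $d$ and $(1+\eta)d$. There is a family $\mathcal{P}$ of at
most $e^{\ent(\eta)n}$ pairs $(F,Y)$ of subsets of $V(H)$ such that the following
hold:
\begin{enumerate}
\item For every $X\subseteq V(H)$, there is a pair $(F,Y)\in\mathcal{P}$ with
$F\subseteq N[X]$ and $X\subseteq Y$.
\item For every $(F,Y)\in\mathcal{P}$, each vertex of $Y$ has at most $\eta d$
neighbors outside of $F$, and $\size{Y}\le\size{F}+3\eta n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each set $X_0$ of at most $\eta n$ vertices, let $\mathcal{P}$ contain the pair
$(F,Y)$, where $F=N(X_0)$ and $Y$ is the set of all vertices with at most $\eta d$
neighbors outside of $F$. Counting adjacent pairs in $Y\times F$ gives
$(1-\eta)d\size{Y}\le(1+\eta)d\size{F}$. This implies
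$\size{Y}\le(1+3\eta)\size{F}$ and proves the second property.

For the first one, start with $X_0=\emptyset$. As long as some vertex of $X$ has more
than $\eta d$ neighbors outside of $N(X_0)$, add it to $X_0$. This happens at most
$n/(\eta d)\le\eta n$ times, and the pair belonging to the final set $X_0$ is as
required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
We may assume $\eps\le1$. Put $\delta=\eps/10^4$, and choose $\eta>0$ so small that
$\ent(\eta)+3\eta\le\delta^2/4$. Let $d_0\ge\eta^{-2}$ be large, and note that
$n>d_0$. Let $\mathcal{P}$ be the family that Lemma~\ref{lem:containers} provides
for $G-K$. Put each vertex outside of $K$ into $T_0$ independently with probability
$2/9$. All surpluses in this proof refer to $T_0$.

By Hoeffding's inequality, the following two statements hold except with
probability at most $(e^{\ent(\eta)n}+1)e^{-\delta^2n/2}$, which tends to $0$ as $n$
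grows:
\begin{equation}
\label{eq:typical}
\size{T_0}\ge\frac29(1-\eta)n-\delta n
\quad\text{and}\quad
\sur(F)\le-\frac59\size{F}+\delta n\ \text{ for all }(F,Y)\in\mathcal{P}.
\end{equation}

Now fix a pair $(F,Y)\in\mathcal{P}$ and a set $X\subseteq Y\cup K$ such that
$W=N[X]$ contains $F$ and has at least $\eps n/2$ elements. We call $(F,Y,X)$
\emph{bad} if
\[\sur(W\setminus F)\ge\frac59\size{F}-\delta n.\]
Let $z=3.49$. A calculation shows that
\[\frac29z+\frac7{9z}\le e^{-1/1000}
\qquad\text{and}\qquad
z^{5/9}\ge2e^{1/1000}.\]
By the first inequality, every vertex $v$ satisfies
$\E\,z^{\sur(\{v\})}\le e^{-1/1000}$. This includes the vertices of $K$, for which
the expectation is $1/z$. By independence and Markov's inequality, $(F,Y,X)$ is bad
with probability at most
\[e^{-\size{W\setminus F}/1000}\,z^{-5\size{F}/9+\delta n}
\le2^{-\size{F}}e^{-\size{W}/1000+2\delta n}
\le2^{-\size{F}}e^{-3\delta n}.\]
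For each pair $(F,Y)$, there are at most
$2^{\size{Y}+\size{K}}\le2^{\size{F}}e^{3\eta n}$ choices for $X$. The probability
that a bad triple exists is therefore at most
$e^{(\ent(\eta)+3\eta-3\delta)n}\le e^{-2\delta n}$.

If $d_0$ is large enough, we can thus fix a set $T_0$ that satisfies
\eqref{eq:typical} and has no bad triple. Consider any $X\subseteq V(G)$ with
$\size{N[X]}\ge\eps n/2$. Applying Lemma~\ref{lem:containers} to $X\setminus K$, we
find a pair $(F,Y)$ with $F\subseteq N[X]$ and $X\subseteq Y\cup K$. Since $(F,Y,X)$
is not bad, \eqref{eq:typical} gives
\[\sur(N[X])=\sur(F)+\sur(N[X]\setminus F)<0.\]
So Lemma~\ref{lem:onestep} applies with $w=\eps n/2$, and we obtain
\[\gamma_s(G)\le n-\frac29(1-\eta)n+\delta n+\frac{\eps n}2
\le\Bigl(\frac79+\eps\Bigr)n.\qedhere\]
\end{proof}

\subsection{Expanders}

The construction in Section~\ref{sec:lower} relies on large sets that have very few
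edges to another large set. If there are no such sets, then half of the vertices are
asymptotically enough.

\begin{theorem}
\label{thm:expander}
For every $\eps>0$ there are $\eta>0$ and $d_0$ such that every $d$-regular graph
$G$ with $n$ vertices, $d\ge d_0$ and $\lambda(G)\le\eta d$ satisfies
\[\Bigl(\frac12-\eps\Bigr)n\le s(G)\le\gamma_s(G)\le\Bigl(\frac12+\eps\Bigr)n.\]
\end{theorem}

\begin{proof}
We may assume $\eps\le1$. Choose $\eta>0$ so small that $\xi=\sqrt{2\eta}$ satisfies
$\ent(\eta)+\xi\le\eps^3/32$, and let $d_0\ge\eta^{-2}$ be large. Let $V=V(G)$.

If $S$ is a non-empty secure set, then each of its vertices has at least $(d-1)/2$
neighbors in $S$. By~\eqref{eq:mixing},
\[\frac{d-1}2\size{S}\le e(S,S)\le\frac dn\size{S}^2+\eta d\size{S}.\]
Hence $\size{S}/n\ge1/2-1/(2d)-\eta\ge1/2-\eps$.

For the upper bound, let $\mathcal{P}$ be the family from
Lemma~\ref{lem:containers}. Every $(F,Y)\in\mathcal{P}$ satisfies
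$e(Y,V\setminus F)\le\eta dn$, so~\eqref{eq:mixing} gives
$\size{Y}\size{V\setminus F}\le2\eta n^2$. Thus $\size{Y}\le\xi n$ or
$\size{V\setminus F}\le\xi n$. Let $\mathcal{X}$ be the collection of all subsets of
those sets $Y$ for which $\size{Y}\le\xi n$. Then
$\size{\mathcal{X}}\le e^{\eps^3n/32}$, and every $X\subseteq V$ that is not in
$\mathcal{X}$ satisfies $\size{V\setminus N[X]}\le\xi n$.

Put each vertex into $T_0$ independently with probability $1/2-\eps/4$. The expected
surplus of $T_0$ in a set $W$ is $-\eps\size{W}/2$. By Hoeffding's inequality, a
fixed set $W$ of size at least $\eps n/2$ has nonnegative surplus with probability
at most $e^{-\eps^3n/16}$. As $n>d_0$ is large, we can fix $T_0$ such that
\[-\frac{3\eps n}4\le\sur_{T_0}(V)\le-\frac{\eps n}4\]
and such that $\sur_{T_0}(N[X])<0$ for all $X\in\mathcal{X}$ with
$\size{N[X]}\ge\eps n/2$. For $X\notin\mathcal{X}$, we also have
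$\sur_{T_0}(N[X])\le\sur_{T_0}(V)+\xi n<0$. Since $\size{T_0}\ge(1/2-3\eps/8)n$,
Lemma~\ref{lem:onestep} with $w=\eps n/2$ completes the proof.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have studied how many vertices a graph may need in order to withstand
simultaneous attacks. For defensive alliances, half of the vertices always suffice.
For secure sets, we showed that more than $5/8$ of the vertices can be required, and
that a constant fraction of the vertices can nevertheless always be left out. For
almost regular graphs of large degree we confined the extremal ratio to the interval
$[37/59,\,7/9]$, and for strong expanders we showed that it is $1/2$.

The main question that remains is the exact value of the extremal ratio. We do not
expect either of our general bounds to be tight, and the constant $199/200$ in
particular leaves much room. The triangle has security number $2$, and we know of no
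graph with $n\ge2$ vertices whose security number exceeds $2n/3$. It would be
interesting to decide whether $2n/3$ is an upper bound, and whether the ratio $1/2$
can be exceeded by a constant in graphs that are exactly regular.

Our results also raise two algorithmic questions. The repair in
Section~\ref{sec:upper} has to find witnesses, which is NP-hard in
general~\cite{Ho}. Can a non-empty secure set of size at most $cn$, for some constant
$c<1$, nevertheless be found in polynomial time? Finally, deciding whether
$s(G)\le\alpha n$ is trivial for $\alpha\ge199/200$, whereas negative instances of
every large order exist for $\alpha<37/59$. We leave open whether this problem turns
from trivial to $\Sigma^P_2$-complete exactly at the extremal ratio.

\end{document}
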